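\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On an elementary proof of multiplicativity\\ for depolarizing channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Amosov and Holevo that the maximal
output $p$-norm is multiplicative for tensor products of depolarizing channels
when $p$ is a natural number. The input state is replaced by a non-Hermitian
matrix whose image is triangular in a product basis. The only estimate needed
is the inequality between the geometric and arithmetic means of two numbers.
\end{abstract}

1. Let ${\cal H}$ be a unitary space of finite dimension. A {\it state} is a
positive operator $S$ in ${\cal H}$ with $\Tr S=1$, and it is {\it pure} if it
has rank one. A {\it channel} is a linear map $\Phi$ of the operators in
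${\cal H}$ which is completely positive and preserves the trace. For $p\ge1$ put
\[
\nu_p(\Phi)=\max_S\left(\Tr\Phi(S)^p\right)^{1/p},
\]
where $S$ runs over all states. Amosov, Holevo and Werner \cite{ahw} asked
whether
\begin{equation}
\nu_p(\Phi_1\otimes\dots\otimes\Phi_n)=\nu_p(\Phi_1)\cdots\nu_p(\Phi_n).
\label{mult}
\end{equation}
This fails in general \cite{wh}, but Amosov and Holevo \cite{ah} proved it for
arbitrary {\it depolarizing channels} (defined in n.4) and all natural $p$. They
expand the product channel over subsets of $\{1,\dots,n\}$, bound the trace of
every product of $p$ terms by means of a permutation of multiindices, and sum
the bounds. A stronger estimate for such products is given in \cite{ak}.

King \cite{king} treated all real $p\ge1$ and an arbitrary second channel, using
a decomposition into phase-damping channels and the Lieb--Thirring inequality;
for recent developments see \cite{fang}, \cite{swtf}. The shortest earlier
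proof for natural $p$ that we know of is due to King, Nathanson and Ruskai
\cite{knr}, who extended the case $p=2$ of \cite{kr}. It rests on the fact that
a depolarizing channel has nonnegative matrix elements. It also needs
H\"older's inequality for $p$ Schatten norms, the factorization of the
off-diagonal blocks of a positive block matrix through contractions, and
induction on $n$. Giovannetti, Lloyd and Ruskai \cite{glr} gave a sufficient
condition for multiplicativity in terms of the norm of an operator in
${\cal H}^{\otimes p}$, and verified it for depolarizing channels when $p=2$.

Here we prove the full theorem of \cite{ah}. The use of nonnegative matrix
elements is taken from \cite{kr}, \cite{knr}. The step which appears to be new
is to replace the state $S$ by the matrix obtained by {\it filling each row of
$S$ with its diagonal entry}. This cannot decrease $\Tr\Phi(S)^p$ (n.2), and it
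makes the output triangular, with a diagonal that does not depend on $S$ (n.3).
Thus no inequality for operator norms, expansion over subsets, induction or
reduction to pure states is required. The proof uses none of the cited results.
It does not cover noninteger $p$, or an arbitrary second channel as in
\cite{king}, \cite{knr}.

\medskip

2. We write $X_{JK}$ for the entries of a square matrix $X$, and $X^{T}$ for its
transpose.

\medskip

{\bf Lemma 1.} {\it Let $F(X)$ be a polynomial in the entries of $X$ with
nonnegative coefficients, such that $F(X^{T})=F(X)$. Let $S$ be a positive
semidefinite matrix, and define $A$ by $A_{JK}=S_{JJ}$. Then $|F(S)|\le F(A)$.}

\medskip

{\it Proof.} The $2\times2$ principal minors of $S$ are nonnegative, so
$|S_{JK}|^2\le S_{JJ}S_{KK}=A_{JK}(A^{T})_{JK}$. Hence every monomial $m$ in the
entries satisfies
\[
|m(S)|\le\sqrt{m(A)\,m(A^{T})}\le\tfrac12\left[m(A)+m(A^{T})\right].
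\]
Summing with the coefficients of $F$ gives
$|F(S)|\le\frac12[F(A)+F(A^{T})]=F(A)$. $\Box$

\medskip

This is the argument of Schur's classical test for bilinear forms \cite{schur},
applied to a polynomial.

\medskip

3. Let ${\cal H}=\otimes_{i=1}^n{\cal H}_i$, where ${\cal H}_i$ has dimension
$d_i$ and identity operator $I_i$. Fix an orthonormal basis $\{e_{j_i}\}$ in
each ${\cal H}_i$, and let $u_i$ be the sum of its vectors, so that
$\Tr|e_{j_i}\rangle\langle u_i|=1$. The product basis of ${\cal H}$ consists of
the vectors $e_J=\otimes_i e_{j_i}$, where $J=(j_1,\dots,j_n)$.

\medskip

{\bf Lemma 2.} {\it Let $\{s_J\}$ be a probability distribution, let $a_i,b_i$
be real numbers, and put}
\begin{equation}
M=\sum_J s_J\bigotimes_{i=1}^n
\Bigl[(a_i-b_i)\,|e_{j_i}\rangle\langle u_i|+b_iI_i\Bigr].
\label{M}
\end{equation}
{\it Then $\Tr M^p=\prod_{i=1}^n[a_i^p+(d_i-1)b_i^p]$ for every natural $p$.}

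\medskip

{\it Proof.} In each ${\cal H}_i$ pass to an orthonormal basis whose first
vector is proportional to $u_i$. The matrix of $|e_{j_i}\rangle\langle u_i|$ now
vanishes outside its first column and has trace 1. So the $i$-th bracket in
(\ref{M}) is lower triangular with diagonal $(a_i,b_i,\dots,b_i)$, whatever
$j_i$ is. Therefore every tensor product in (\ref{M}), and with them their
average $M$, is lower triangular in the lexicographic order, with diagonal
$\otimes_i(a_i,b_i,\dots,b_i)$. The trace of $M^p$ is the sum of the $p$-th
powers of these diagonal entries. $\Box$

\medskip

For $a_i\ge b_i>0$ the matrix $M$ is proportional to the transition matrix of a
Markov chain which overwrites a random set of coordinates. Lemma 2 is thus an
elementary case of the calculation of spectra for random walks on left regular
bands, see Brown \cite{brown}.

\medskip

4. The depolarizing channel in ${\cal H}_i$ with parameter $p_i\in[0,1]$ is
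\[
\Phi_i(X)=(1-p_i)X+\frac{p_i}{d_i}(\Tr X)I_i=(a_i-b_i)X+b_i(\Tr X)I_i,
\]
where $a_i=1-(d_i-1)p_i/d_i$ and $b_i=p_i/d_i$, so that $a_i\ge b_i\ge0$. It
sends a pure state to a state with eigenvalues $a_i,b_i,\dots,b_i$. Put
$\Phi=\otimes_{i=1}^n\Phi_i$.

\medskip

{\bf Theorem.} {\it For all $n$, all dimensions $d_i$, all parameters $p_i$ and
every natural number $p$,}
\[
\nu_p(\Phi)=\prod_{i=1}^n\nu_p(\Phi_i)
=\prod_{i=1}^n\left[a_i^p+(d_i-1)b_i^p\right]^{1/p}.
\]

{\it Proof.} We take matrices in the basis $\{e_J\}$. The formula
\[
\Phi(|e_J\rangle\langle e_K|)=\bigotimes_{i=1}^n
\Bigl[(a_i-b_i)\,|e_{j_i}\rangle\langle e_{k_i}|+b_i\delta_{j_ik_i}I_i\Bigr]
\]
shows that the entries of $\Phi(X)$ are linear forms in the entries of $X$ with
nonnegative coefficients, and that $\Phi(X^{T})=\Phi(X)^{T}$. Hence Lemma 1
applies to $F(X)=\Tr\Phi(X)^p$. For a state $S$, the matrix $A$ of that lemma is
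\[
A=\sum_{J,K}S_{JJ}\,|e_J\rangle\langle e_K|
=\sum_J S_{JJ}\bigotimes_{i=1}^n|e_{j_i}\rangle\langle u_i|,
\]
so $\Phi(A)$ is the operator (\ref{M}) with $s_J=S_{JJ}$. By the two lemmas,
\[
\Tr\Phi(S)^p\le\Tr\Phi(A)^p=\prod_{i=1}^n\left[a_i^p+(d_i-1)b_i^p\right].
\]
Equality holds when $S$ is a product of pure states. This gives the value of
$\nu_p(\Phi)$, and the case $n=1$ gives that of $\nu_p(\Phi_i)$. $\Box$

\end{document}
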